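\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\hmax}[1]{h^{p}_{\mathrm{max},#1}}
\newcommand{\hquad}[1]{h^{p}_{\mathrm{quad},#1}}
\newcommand{\hg}{h^{p}(\gamma)}

\title{The sharp range for maximal and quadratic\\ Gaussian Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portal proved that the conical square function and the non-tangential maximal function of the Ornstein-Uhlenbeck semigroup define the same Gaussian Hardy space $h^1$, for suitably related admissibility parameters $a$ and $a'$. We determine all exponents $0<p<\infty$ and all parameters for which each of the two underlying inequalities holds. The two spaces coincide if and only if $p>1-e^{-2\max(a,a')^2}$. In this range, they are also characterised by the vertical maximal and square functions and, for $p\le1$, by atoms. Moreover, the square function alone controls the norm modulo constants.
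\end{abstract}

\section{Introduction}
In the real variable theory of Fefferman and Stein \cite{fs}, maximal functions and conical square functions define the same Hardy space for every exponent $0<p<\infty$. The same is true of Goldberg's local spaces \cite{g}, where the cones are truncated at an arbitrary height. We consider the corresponding question for the Gaussian measure and the Ornstein-Uhlenbeck operator
$$d\gamma(x)=\pi^{-n/2}e^{-|x|^2}dx,\qquad L=\tfrac12\Delta-x\cdot\nabla .$$
The measure $\gamma$ is doubling only at scales below $m(x):=\min\{1,1/|x|\}$. Mauceri and Meda \cite{mm} built an atomic space $H^1_{\rm at}(\gamma)$ on balls at these scales, and Maas, van Neerven and Portal \cite{mnp,mnp2} developed tent spaces and square functions on the admissible cones
$$\Gamma^{A,a}_x:=\{(y,t)\in\R^n\times(0,\infty)\;;\;|y-x|<At,\ t<am(x)\}.$$
For $A,a>0$, set
$$T^*_{A,a}u(x):=\sup_{(y,t)\in\Gamma_x^{A,a}}|e^{t^2L}u(y)|,\qquad
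S_{A,a}u(x):=\Big(\int_{\Gamma_x^{A,a}}|t\nabla e^{t^2L}u(y)|^2\frac{d\gamma(y)}{\gamma(B(y,t))}\frac{dt}t\Big)^{\frac12}.$$
For $A=0$ we use the vertical versions
$$T^*_{0,a}u(x):=\sup_{0<t<am(x)}|e^{t^2L}u(x)|,\qquad S_{0,a}u(x):=\Big(\int_0^{am(x)}|t\nabla e^{t^2L}u(x)|^2\frac{dt}t\Big)^{\frac12}.$$
We omit $A$ when $A=1$, and write $\|\cdot\|_p$ for the quasi-norm of $L^p(\gamma)$. Let $\hmax a$ and $\hquad a$ be the completions of $C_c^\infty(\R^n)$ for
$$\|u\|_{\hmax a}:=\|T_a^*u\|_p,\qquad \|u\|_{\hquad a}:=\|S_au\|_p+\|u\|_p .$$
Portal's theorem \cite[Theorem 1.1]{p}, one half of which comes from \cite{mnp2}, states that for every $a>0$ there is an $a'>0$ with $h^1_{{\rm quad},a}=h^1_{{\rm max},a'}$. Our main result finds the exact range of both halves. It is governed by the exponent
$$p_a:=1-e^{-2a^2}.$$

\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and $a,a'>0$.
\begin{enumerate}[(i)]
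\item The inequality $\|u\|_{\hquad a}\lesssim\|u\|_{\hmax{a'}}$ holds on $C_c^\infty(\R^n)$ if and only if $p>p_a$ or $a\le a'$.
\item The inequality $\|u\|_{\hmax{a'}}\lesssim\|u\|_{\hquad a}$ holds on $C_c^\infty(\R^n)$ if and only if $p>p_{a'}$ or $a'<a$.
\end{enumerate}
In particular, $\hquad a=\hmax{a'}$ if and only if $p>\max(p_a,p_{a'})$.
\end{theorem}

For $p\ge1$ there is thus no restriction on $a$ or $a'$. For $p<1$, in contrast with the Euclidean case, the height of the cones matters: Portal's statement is true when $p>p_a$, and fails for every $a'$ when $p\le p_a$.

Above the threshold, we identify the common space. It is a space of distributions $\hg$, defined in Section \ref{s:pre} without reference to $L$ and equal to $L^p(\gamma)$ for $p>1$. Let $\mathcal G_a$ be the space of distributions $u$ such that $e^{-\beta|x|^2}u$ is tempered for some $\beta<1/p_a$. It contains $L^1(\gamma)$, and $e^{t^2L}$ is defined on it for $t\le a$.

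\begin{theorem}\label{thm:char}
Let $A\ge0$, $a>0$ and $p_a<p<\infty$. Then $\hg\subset\mathcal G_a$ and, for all $u\in\mathcal G_a$,
$$\|T^*_{A,a}u\|_p\sim\|u\|_{\hg},\qquad \|S_{A,a}u\|_p\sim\inf_{\mu\in\C}\|u-\mu\|_{\hg}.$$
Moreover $\hmax a=\hquad a=\hg$. If $p\ge1$ and $u\in L^1(\gamma)$, the infimum can be replaced by its value at $\mu=\int u\,d\gamma$.
\end{theorem}

For $p=1$, this removes the term $\|u\|_1$ from Portal's theorem: for all $a,a'>0$,
$$\|S_au\|_1\sim\Big\|T^*_{a'}\Big(u-\int u\,d\gamma\Big)\Big\|_1 .$$
For $p>1$, it answers a question of Kemppainen \cite{k} (Remark \ref{rem:k}). For $p\le1$, it leads to an atomic decomposition; Bruno \cite{b} pointed out that none is given in \cite{p}.

The proof does not use the results of \cite{p}, nor Gaussian tent spaces \cite{mnp,ak}. We cut $u$ into pieces supported on maximal admissible balls and measure each piece in Goldberg's space. This localisation, and the use of chains of balls, are taken from the work of Mauceri, Meda and Sj\"ogren \cite{mms2} on $H^1_{\rm at}(\gamma)$. The Mehler kernel at time $t^2$ is a Gaussian of width $\sqrt{p_t}$, and it compensates for the weight $e^{|x|^2/p}$ when $p_t<p$. This gives the upper bounds. The lower bounds hold for all $p$ and $a$. They come from a reproducing formula with compactly supported kernels, in the spirit of Rychkov \cite{r}, which we obtain here from the equation $\partial_sv=Lv$. What remains is the top of the cones, which lies in a bounded region and is responsible for the behaviour below the threshold.

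Section \ref{s:pre} defines $\hg$, collects the classical results that we need, and deduces both theorems from the propositions that follow. The upper bounds are proven in Section \ref{s:ker} and the lower bounds in Section \ref{s:loc}. Section \ref{s:rem} treats the top of the cones and contains the counterexamples. Section \ref{s:at} gives the atomic decomposition.

\section{Preliminaries}\label{s:pre}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, $p$ and the fixed parameters, and $X\sim Y$ if also $Y\lesssim X$. The bracket $\langle\cdot,\cdot\rangle$ extends the Lebesgue pairing. Let $\phi_\rho:=\rho^{-n}\phi(\cdot/\rho)$ and $W(x):=\pi^{-n/2}e^{-|x|^2}$. Mehler's formula reads
\begin{equation}\label{mehler}
U(y,t):=e^{t^2L}u(y)=(W_\sigma*u)(e^{-t^2}y),\qquad\sigma=\sigma(t):=\sqrt{1-e^{-2t^2}}.
\end{equation}
For $u\in\mathcal G_a$, it defines a smooth solution $v=e^{sL}u$ of $\partial_sv=Lv$ for $0<s\le a^2$, which tends to $u$ in the sense of distributions as $s\to0$. The space $\mathcal G_a$ is stable under differentiation, and $e^{sL}\partial_{x_l}u=e^s\partial_{x_l}e^{sL}u$.

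The functions $m$ and $1/m$ are $1$-Lipschitz. It follows, as in \cite{mm,mnp}, that for fixed $K$
\begin{equation}\label{adm}
|x-y|\le Km(x)\quad\Longrightarrow\quad m(y)\sim m(x)\ \text{ and }\ e^{-|y|^2}\sim e^{-|x|^2}.
\end{equation}
We use this freely. In particular, $d\gamma(y)/\gamma(B(y,t))\sim t^{-n}dy$ on $\Gamma_x^{A,a}$.

Choose balls $B_j=B(c_j,r_j)$, $j\geq 0$, with $r_j=m(c_j)$ and $c_0=0$, maximal with the property that the $\frac18B_j$ are disjoint. Then the $\frac12B_j$ cover $\R^n$, and the $KB_j$ have bounded overlap for each $K$. Fix a partition of unity $0\le\eta_j\in C_c^\infty(B_j)$ with $|\partial^\alpha\eta_j|\le C_\alpha r_j^{-|\alpha|}$. Set
$$D_{ij}:=1+\frac{|c_i-c_j|}{\min(r_i,r_j)}.$$
Then $r_i/r_j\le D_{ij}$, and comparing volumes gives $\#\{i\;;\;D_{ij}\le D\}\lesssim D^{2n}$. Hence, for every $j$ and all numbers $\theta_i\ge0$,
\begin{equation}\label{schur}
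\sum_iD_{ij}^{-2n-1}\lesssim1,\qquad\Big(\sum_i\theta_i\Big)^p\lesssim\sup_iD_{ij}^{(2n+1)p}\theta_i^p .
\end{equation}

Fix a radial function $0\le\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and let $\psi:=\Delta\varphi$. Goldberg's space $h^p=h^p(\R^n)$ consists of the tempered distributions $f$ for which $\|f\|_{h^p}:=\|\sup_{0<\rho\le1}|\varphi_\rho*f|\|_{L^p(dx)}$ is finite.

\begin{theorem}\label{thm:eucl}
Let $0<p<\infty$.
\begin{enumerate}[(a)]
\item The space $h^p$ is complete, the Schwartz functions are dense in it, $h^1\subset L^1$, and $h^p=L^p$ for $p>1$. Translations, and dilations by factors $\sim1$, are uniformly bounded on $h^p$. There is an $N$ such that
$$|\langle f,\phi\rangle|+\|\phi f\|_{h^p}\lesssim\|\phi\|_{C^N}\|f\|_{h^p}\qquad\forall\phi\in C_c^\infty(B(0,2)).$$
\item For every tempered distribution $f$,
$$\|f\|_{h^p}\sim\|\varphi*f\|_{L^p(dx)}+\Big\|\Big(\sum_{k\ge1}|\psi_{2^{-k}}*f|^2\Big)^{\frac12}\Big\|_{L^p(dx)}.$$
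\item For each $R>0$, the following two functions of $x$ have $L^p(dx)$ quasi-norm $\lesssim\|f\|_{h^p}$:
$$\sup_{0<\sigma<R}\ \sup_{|z-x|\le R\sigma}|W_\sigma*f(z)|,\qquad\Big(\int_0^R\sup_{|z-x|\le R\sigma}|\sigma\nabla W_\sigma*f(z)|^2\frac{d\sigma}\sigma\Big)^{\frac12}.$$
\end{enumerate}
\end{theorem}

For (a), the maximal estimate in (c), and the identity $h^p=F^0_{p,2}$, see \cite{g} and \cite[Chapter 2]{t}. The square function statements are cases of \cite[Theorem 2.6]{u}. For (c), apply that theorem to dilates of $\Delta W$ and $\Delta W+\partial_{x_l}W$, and subtract.

\begin{definition}
For a distribution $u$, let $\lambda_j(u):=\|(\eta_ju)(c_j+r_j\,\cdot)\|_{h^p}$. The space $\hg$ consists of those $u$ for which
$$\|u\|_{\hg}:=\Big(\sum_j\gamma(B_j)\lambda_j(u)^p\Big)^{\frac1p}<\infty .$$
\end{definition}

Rescaling gives
\begin{align}
\gamma(B_j)\lambda_j(u)^p&\sim\int_{2B_j}\sup_{0<\rho\le r_j}|\varphi_\rho*(\eta_ju)|^p\,d\gamma,\label{lam}\\
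|\langle\eta_ju,\phi\rangle|&\lesssim\lambda_j(u)\max_{|\alpha|\le N}r_j^{n+|\alpha|}\sup_{2B_j}|\partial^\alpha\phi|\qquad\forall\phi\in C^\infty(\R^n).\label{pair}
\end{align}
By \eqref{lam}, $\|u\|_p\lesssim\|u\|_{\hg}\lesssim\|u\|_\infty$ for locally integrable $u$. By Theorem \ref{thm:eucl}(a), $\hg$ is complete, equals $L^p(\gamma)$ for $p>1$, and embeds in $L^1(\gamma)$ for $p=1$. The series $\sum\eta_ju$ converges to $u$ in $\hg$, by (a) and dominated convergence. Approximating each term shows that $C_c^\infty(\R^n)$ is dense.

We also need interior estimates.

\begin{lemma}\label{lem:int}
Let $K,q>0$, $k\in\{0,1,2\}$ and $0<\rho\le Km(y)$. If $v$ is smooth and solves $\partial_sv=Lv$ on the closure of $Q=B(y,\rho)\times(s-\rho^2,s)$, then
$$\rho^k|\nabla^kv(y,s)|\lesssim\Big(\rho^{-n-2}\int_Q|v|^q\Big)^{\frac1q}.$$
\end{lemma}
\begin{proof}
Rescaling $Q$ to the unit cylinder gives the heat equation with drift $-\rho y-\rho^2\xi$. This drift and its derivatives are uniformly bounded for $|\xi|\le1$. The claim is therefore the local maximum principle, which holds for all $q>0$, combined with the interior Schauder estimates; see \cite{l}.
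\end{proof}

Applied to the derivatives of $u$, with $q=2$ and $\rho=\min(A,1)t/2$, the lemma gives
$$|t\nabla U(x,t)|^2\lesssim\int_{t/2}^t\int_{B(x,A\tau)}|\tau\nabla U(y,\tau)|^2\frac{dy\,d\tau}{\tau^{n+1}}.$$
Integrating against $dt/t$, we obtain the second of the pointwise bounds
\begin{equation}\label{vert}
T^*_{0,a}u\le T^*_{A,a}u,\qquad S_{0,a}u\lesssim S_{A,a}u .
\end{equation}

The two theorems now follow from the results of the next three sections.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Proposition \ref{prop:up}, with $b=a$, gives the inclusion and both upper bounds, since $S_{A,a}(u-\mu)=S_{A,a}u$. The lower bounds follow from \eqref{vert} and Propositions \ref{prop:max} and \ref{prop:sq}, for all $p$ and $a$. For $u\in C_c^\infty(\R^n)$ and $\mu\in\C$ we have $|\mu|\lesssim\|u\|_p+\|u-\mu\|_{\hg}$. Therefore
\begin{equation}\label{low}
\|u\|_{\hg}\lesssim\min\big(\|u\|_{\hmax a},\|u\|_{\hquad a}\big)\qquad\text{for all }p,a>0 .
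\end{equation}
When $p>p_a$, all three quasi-norms are thus equivalent, and density identifies the completions. Finally, $|\mu-\int u\,d\gamma|\lesssim\|u-\mu\|_{\hg}$ when $p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) If $p>p_a$, combine Theorem \ref{thm:char} and \eqref{low}. If $p\le p_a$ and $a\le a'$, use Proposition \ref{prop:same} and $T_a^*\le T^*_{a'}$. If $p\le p_a$ and $a'<a$, then $\frac1p-\frac1{p_a}$ is nonnegative and larger than $\frac1p-\frac1{p_{a'}}$. The functions $u_R$ of Proposition \ref{prop:ex} then satisfy $\|u_R\|_{\hquad a}/\|u_R\|_{\hmax{a'}}\to\infty$, by \eqref{size}.

(ii) If $p>p_{a'}$, combine Theorem \ref{thm:char} and \eqref{low}. If $a'<a$, use Proposition \ref{prop:strict}. If $p\le p_{a'}$ and $a\le a'$, Proposition \ref{prop:ex} gives $\|u_R\|_{\hmax{a'}}\to\infty$ and
$$\|u_R\|_{\hquad a}\le\|u_R\|_{\hquad{a'}}\lesssim1+R^{-1/2}\|u_R\|_{\hmax{a'}},$$
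so the inequality fails.
\end{proof}

\begin{remark}\label{rem:k}
Kemppainen \cite{k} asks whether the square function built from $t^2Le^{t^2L}$ on $\Gamma_x^2$ is bounded on $L^p(\gamma)$ for $p>1$. On these cones $|t^2LU|\lesssim t^2|\nabla^2U|+t|\nabla U|$. Lemma \ref{lem:int}, applied to the derivatives of $u$ with $\rho=t/2$, bounds his square function pointwise by $CS_{2,2}u$. By Theorem \ref{thm:char}, the answer is yes for $1<p<\infty$.
\end{remark}

\section{Kernel estimates}\label{s:ker}
In this section we fix $A\ge0$ and $0<b\le a$ with $p_b<p$, and estimate the part of the cones below height $b$. With $U$ as in \eqref{mehler} and $b_x:=\min(b,am(x))$, set
$$T^\flat u(x):=\sup_{0<t<b_x}\ \sup_{|y-x|\le At}|U(y,t)|,\qquad S^\flat u(x):=\Big(\int_0^{b_x}\sup_{|y-x|\le At}|t\nabla U(y,t)|^2\frac{dt}t\Big)^{\frac12}.$$
If $b=a$, then $T^*_{A,a}u\le T^\flat u$ and $S_{A,a}u\lesssim S^\flat u$. For $t<am(x)$ and $|y-x|\le At$, we have
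\begin{equation}\label{drift}
|e^{-t^2}y-x|\le|y-x|+t^2|x|\le(A+a)t .
\end{equation}

\begin{lemma}[Off-diagonal estimates]\label{lem:od}
There is a $D_0$ such that the following holds for every $M>0$. If $D_{ij}>D_0$, $x\in B_i$, $t<b_x$ and $|y-x|\le At$, then
$$|e^{t^2L}(\eta_ju)(y)|+|t\nabla e^{t^2L}(\eta_ju)(y)|\lesssim\frac t{m(x)}D_{ij}^{-M}\Big(\frac{\gamma(B_j)}{\gamma(B_i)}\Big)^{\frac1p}\lambda_j(u).$$
\end{lemma}
\begin{proof}
Let $z\in2B_j$, $w:=e^{-t^2}y$, $d:=|x-z|$ and $\Theta:=d/m(x)$. Since $m$ and $1/m$ are $1$-Lipschitz, $m(z)/m(x)$ and its inverse are at most $1+\Theta$. Hence $D_{ij}\lesssim(1+\Theta)^2$, and we can make $\Theta$ as large as we wish by the choice of $D_0$.

By \eqref{drift}, $|w-x|\le a(A+a)d/\Theta$. Since $\sigma^2\le p_b$ and $\sigma^2\le2a^2m(x)^2$, we also have
$$|z|^2-|x|^2\le d^2+\frac{2d}{m(x)}\le\Big(p_b+\frac{4a^2}\Theta\Big)\frac{d^2}{\sigma^2}.$$
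Let $\kappa:=\frac12(1-p_b/p)>0$. For $D_0$ large enough, these two bounds give
$$\frac{|w-z|^2}{\sigma^2}\ge\frac{|z|^2-|x|^2}p+\kappa\frac{d^2}{\sigma^2}.$$
Each of $r_j$, $\sigma$ and $|w-z|$ is $\lesssim d$. So, for $|\alpha|\le N$ and $|\alpha'|\le1$,
$$r_j^{n+|\alpha|}\sigma^{|\alpha'|}|\partial^{\alpha+\alpha'}W_\sigma(w-z)|\lesssim\Big(\frac d\sigma\Big)^{n+2N+1}e^{-\kappa d^2/\sigma^2}e^{(|x|^2-|z|^2)/p}.$$
Now $t\sim\sigma$, $d/\sigma\gtrsim D_{ij}^{1/2}m(x)/t$, $m(x)/t\geq 1/a$, and $e^{|x|^2-|z|^2}\lesssim D_{ij}^n\gamma(B_j)/\gamma(B_i)$. The result follows from \eqref{mehler} and \eqref{pair}.
\end{proof}

\begin{proposition}\label{prop:up}
We have $\hg\subset\mathcal G_b$ and $\|T^\flat u\|_p+\|S^\flat u\|_p\lesssim\|u\|_{\hg}$.
\end{proposition}
\begin{proof}
Pick $\beta\in(1/p,1/p_b)$. By \eqref{pair},
$$\sum_j|\langle\eta_ju,e^{-\beta|\cdot|^2}\phi\rangle|\lesssim\|\phi\|_{C^N}\|u\|_{\hg}\sum_jr_j^ne^{-\beta|c_j|^2}\gamma(B_j)^{-1/p},$$
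and the last series converges. Thus $u\in\mathcal G_b$, and $e^{t^2L}u=\sum_je^{t^2L}(\eta_ju)$ for $t\le b$, with the same identity for the gradient.

Let $\Phi$ be $T^\flat$ or $S^\flat$, and fix $i$. If $D_{ij}\le D_0$, then $r_j\sim r_i$. For $x\in B_i$ and $(y,t)$ as in the definition of $\Phi$, we then have $\sigma<Rr_j$ and $|e^{-t^2}y-x|\le R\sigma$ for a fixed $R$, by \eqref{drift}. Moreover $t\sim\sigma$ and $dt/t\sim d\sigma/\sigma$. Theorem \ref{thm:eucl}(c), rescaled by $r_j$, gives
$$\int_{B_i}\Phi(\eta_ju)^p\,d\gamma\lesssim D_{ij}^{-Mp}\gamma(B_j)\lambda_j(u)^p .$$
Lemma \ref{lem:od} gives the same bound for $D_{ij}>D_0$, with $M$ arbitrary. By sublinearity and \eqref{schur},
$$\int_{B_i}(\Phi u)^p\,d\gamma\lesssim\sum_jD_{ij}^{-2n-1}\gamma(B_j)\lambda_j(u)^p .$$
Summing in $i$ concludes the proof.
\end{proof}

\section{Local estimates}\label{s:loc}
In this section $p,a>0$ are arbitrary and $u\in\mathcal G_a$. Fix $0<q<\min(1,p)$ and an integer $\ell\ge(n+2)/(2q)$. Let $Q(x,\rho):=x+(-\rho,\rho)^n$. A \emph{bump at $(x,\rho)$} is a function $\phi\in C_c^\infty(Q(x,\rho))$ with $|\partial^\alpha\phi|\le\rho^{-n-|\alpha|}$ for $|\alpha|\le2\ell+2$. Let $\mathcal B_\rho u(x)$ be the supremum of $|\langle u,\phi\rangle|$ over all such bumps, and $\mathcal B^0_\rho u(x)$ the supremum over those with integral zero.

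Integrating in one variable at a time, one writes a bump with integral zero as $\rho\sum_l\partial_{x_l}\phi_l$, where the $\phi_l$ are bounded multiples of bumps at $(x,\rho)$. Hence
\begin{equation}\label{div}
\mathcal B^0_\rho u(x)\lesssim\rho\sum_{l=1}^n\mathcal B_\rho(\partial_{x_l}u)(x).
\end{equation}
The next lemma is a sub-mean value inequality at time zero.

\begin{lemma}\label{lem:mv}
Fix $K\geq 1$ and $0<\varepsilon\le1$. If $0<\rho\le Km(x)$ and $\varepsilon\rho\le a$, then
$$\mathcal B_\rho u(x)^q\lesssim\rho^{-n-2}\int_0^{\varepsilon^2\rho^2}\int_{Q(x,2\rho)}|e^{sL}u(y)|^q\,dy\,ds .$$
\end{lemma}
\begin{proof}
Let $\phi$ be a bump at $(x,\rho)$, and let $L^\dagger\phi:=\frac12\Delta\phi+\operatorname{div}(y\phi)$ be the transpose of $L$. Since $\rho\lesssim1$ and $|y|\lesssim1/\rho$ on $Q(x,\rho)$, we have $|(L^\dagger)^k\phi|\lesssim\rho^{-n-2k}$ for $k\le\ell+1$. Take a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[\varepsilon^2/2,\infty)$, and put
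$$\Phi_s:=\chi(s/\rho^2)\sum_{k=0}^\ell\frac{(-s)^k}{k!}(L^\dagger)^k\phi,\qquad\Psi_s:=(\partial_s+L^\dagger)\Phi_s .$$
Applied to the sum, $\partial_s+L^\dagger$ gives $(-s)^\ell(L^\dagger)^{\ell+1}\phi/\ell!$. Therefore $|\Psi_s|\lesssim\rho^{-n-2}(s/\rho^2)^\ell1_{Q(x,\rho)}$.

We have $\frac d{ds}\langle e^{sL}u,\Phi_s\rangle=\langle e^{sL}u,\Psi_s\rangle$, and $\langle e^{sL}u,\Phi_s\rangle\to\langle u,\phi\rangle$ as $s\to0$. This gives the reproducing formula
$$\langle u,\phi\rangle=-\int_0^{\varepsilon^2\rho^2}\langle e^{sL}u,\Psi_s\rangle\,ds,$$
and hence
$$|\langle u,\phi\rangle|\lesssim\sup\big\{(s/\rho^2)^\ell|e^{sL}u(y)|\;;\;y\in Q(x,\rho),\ 0<s<\varepsilon^2\rho^2\big\}.$$
By Lemma \ref{lem:int} with radius $\sqrt{s/2}$, $|e^{sL}u(y)|^q$ is at most $C(s/\rho^2)^{-(n+2)/2}$ times the right-hand side in the statement. Since $\ell q\ge(n+2)/2$, we are done.
\end{proof}

Let $B_j^*:=18\sqrt n\,B_j$, and fix $\varepsilon\le1$ such that $8\varepsilon r_j\le am(y)$ for all $j$ and all $y\in B_j^*$. Lemma \ref{lem:mv} then applies whenever $x\in2B_j$ and $\rho\le8r_j$, and in that case $Q(x,2\rho)\subset B_j^*$. We denote by $\mathcal M$ the Euclidean Hardy-Littlewood maximal operator.

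\begin{proposition}\label{prop:max}
We have $\|u\|_{\hg}\lesssim\|T^*_{0,a}u\|_p$.
\end{proposition}
\begin{proof}
For $x\in2B_j$ and $\rho\le r_j$, the function $\eta_j\varphi_\rho(x-\cdot)$ is a bounded multiple of a bump at $(x,\rho)$. By Lemma \ref{lem:mv},
$$|\varphi_\rho*(\eta_ju)(x)|^q\lesssim\mathcal M\big(1_{B_j^*}(T^*_{0,a}u)^q\big)(x).$$
As $\mathcal M$ is bounded on $L^{p/q}(dx)$, \eqref{lam} gives $\gamma(B_j)\lambda_j(u)^p\lesssim\int_{B_j^*}(T^*_{0,a}u)^pd\gamma$. Now sum in $j$.
\end{proof}

The square function only controls $u$ up to a constant on each ball. To compare these constants, we use a discrete Poincar\'e inequality.

\begin{lemma}\label{lem:poin}
Let $\mu_j\in\C$ and $d_j:=\max\{|\mu_i-\mu_j|\;;\;B_i\cap B_j\ne\emptyset\}$. Then
$$\sum_j\gamma(B_j)|\mu_j-\mu_0|^p\lesssim\sum_j\gamma(B_j)d_j^p .$$
\end{lemma}
\begin{proof}
Let $I_j$ be the set of $i$ such that $B_i$ meets the segment $[0,c_j]$. By connectedness, $B_0$ and $B_j$ are joined by a chain of distinct balls indexed in $I_j$. So $|\mu_j-\mu_0|\le\sum_{i\in I_j}d_i$.

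Let $i\in I_j$ and $z\in B_i\cap[0,c_j]$. Then $r_j\le m(z)\le r_j+|c_j-z|$ and $m(z)\sim r_i$, so $D_{ij}\lesssim1+|c_j-z|/r_j$. Moreover
$$|c_j|^2-|z|^2\ge|c_j|\,|c_j-z|\ge|c_j-z|/r_j-1 .$$
Hence $\gamma(B_j)\lesssim e^{-\kappa D_{ij}}\gamma(B_i)$ for some $\kappa>0$. By \eqref{schur},
$$\gamma(B_j)|\mu_j-\mu_0|^p\lesssim\sum_iD_{ij}^{(2n+1)p}e^{-\kappa D_{ij}}\gamma(B_i)d_i^p,$$
and it remains to sum in $j$.
\end{proof}

\begin{proposition}\label{prop:sq}
There is a $\mu_0\in\C$ such that $\|u-\mu_0\|_{\hg}\lesssim\|S_{0,a}u\|_p$.
\end{proposition}
\begin{proof}
Let $\mu_j:=\varphi_{r_j}*u(c_j)$. Fix $j$, and put $\rho_k:=2^{-k}r_j$ and
$$H_j(x):=\Big(\sum_{k\ge-3}\mathcal B^0_{\rho_k}u(x)^2\Big)^{\frac12},\qquad x\in2B_j .$$

\noindent{\em Estimating $H_j$:}
By \eqref{div}, Lemma \ref{lem:mv} and H\"older's inequality,
$$\mathcal B^0_{\rho_k}u(x)^q\lesssim\rho_k^{-n}\int_{Q(x,2\rho_k)}\int_0^{\varepsilon\rho_k}\Big(\frac t{\rho_k}\Big)^{1-q}|t\nabla U(y,t)|^q\frac{dt}{\rho_k}\,dy\lesssim\mathcal M(G_k^q)(x),$$
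where $G_k(y)^2:=1_{B_j^*}(y)\rho_k^{-1}\int_0^{\varepsilon\rho_k}|t\nabla U(y,t)|^2dt$. Summing a geometric series gives $\sum_{k\ge-3}G_k^2\lesssim1_{B_j^*}(S_{0,a}u)^2$. Since $\mathcal M$ is bounded on $L^{p/q}(dx;\ell^{2/q})$ by \cite{fs71},
\begin{equation}\label{Hj}
\int_{2B_j}H_j^p\,d\gamma\lesssim\int_{B_j^*}(S_{0,a}u)^p\,d\gamma .
\end{equation}

\noindent{\em Estimating $\lambda_j(u-\mu_j)$:}
Let $x\in2B_j$ and $k\ge0$. The functions
$$\varphi_{r_j}(x-\cdot)-\varphi_{r_j}(c_j-\cdot),\qquad\varphi_{\rho_{k+1}}(x-\cdot)-\varphi_{\rho_k}(x-\cdot)$$
have integral zero. They are bounded multiples of bumps at $(x,8r_j)$ and $(x,\rho_k)$ respectively. By telescoping, $|\varphi_{\rho_k}*u(x)-\mu_j|\lesssim(k+1)H_j(x)$. If $\phi$ is a bounded multiple of a bump at $(x,\rho_k)$, subtracting $(\int\phi)\varphi_{\rho_k}(x-\cdot)$ from it therefore gives
$$|\langle u-\mu_j,\phi\rangle|\lesssim\mathcal B^0_{\rho_k}u(x)+(k+1)\Big|\int\phi\Big|\,H_j(x).$$
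We apply this to $\eta_j\varphi_{r_j}(x-\cdot)$ with $k=0$, and to $\eta_j\psi_{\rho_k}(x-\cdot)$, whose integral is $O(2^{-k})$. With $f:=\eta_j(u-\mu_j)$, we obtain
$$|\varphi_{r_j}*f|+\Big(\sum_{k\ge1}|\psi_{\rho_k}*f|^2\Big)^{\frac12}\lesssim1_{2B_j}H_j .$$
By Theorem \ref{thm:eucl}(b), $\gamma(B_j)\lambda_j(u-\mu_j)^p\lesssim\int_{2B_j}H_j^p\,d\gamma$.

\noindent{\em Estimating $d_j$:}
If $B_i$ meets $B_j$, then $r_j/3\le r_i\le3r_j$. For every $x\in B_j$, the function $\varphi_{r_i}(c_i-\cdot)-\varphi_{r_j}(c_j-\cdot)$ is thus a bounded multiple of a bump at $(x,8r_j)$, with integral zero. So $d_j\lesssim H_j$ on $B_j$.

Since $\lambda_j(u-\mu_0)\lesssim\lambda_j(u-\mu_j)+|\mu_j-\mu_0|$, Lemma \ref{lem:poin} and \eqref{Hj} complete the proof.
\end{proof}

\section{Remainder terms}\label{s:rem}
In this section $A=1$ and $u\in C_c^\infty(\R^n)$. Given $p$ and $a$, fix $0<b<\min(a,1)$ with $p_b<p$. The parts of the cones not treated in Section \ref{s:ker} contribute
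$$T_a^\sharp u(x):=\sup_{\Gamma_x^a\cap\{t\ge b\}}|U|,\qquad S_a^\sharp u(x):=\Big(\int_{\Gamma_x^a\cap\{t\ge b\}}|\nabla U|^2\,dy\,dt\Big)^{\frac12}.$$
Both vanish for $|x|\ge a/b$. Proposition \ref{prop:up} and \eqref{low} give
\begin{equation}\label{split}
\|u\|_{\hmax a}\sim\|u\|_{\hg}+\|T_a^\sharp u\|_p,\qquad\|u\|_{\hquad a}\sim\|u\|_{\hg}+\|S_a^\sharp u\|_p .
\end{equation}
The union of the cones $\Gamma_x^a$ is the open set
$$\Omega_a:=\{(y,t)\;;\;0<t<a,\ \delta(y,t)>0\},\qquad\delta(y,t):=t+\frac at-|y|.$$
A point $(y,t)\in\Omega_a$ lies in $\Gamma_x^a$ exactly when $x\in X(y,t):=B(y,t)\cap B(0,a/t)$. For $t\ge b/2$ these sets lie in $B^*:=B(0,2a/b)$, on which $d\gamma\sim dx$.

\begin{proposition}\label{prop:strict}
If $0<a'<a$, then $\|u\|_{\hmax{a'}}\lesssim\|u\|_{\hquad a}$ for every $p$.
\end{proposition}
\begin{proof}
We may take $b<a'$. Each point of $\Omega_a$ has a relatively compact neighbourhood $V$ contained in $\Gamma_x^a$ for all $x$ in some ball. Hence $\int_V|\nabla U|^2\le C_V\|S_au\|_p^2$. The set
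$$\mathcal K:=\{(y,t)\;;\;b/2\le t\le a',\ |y|\le t+a'/t\}$$
is a compact subset of $\Omega_a$. By Lemma \ref{lem:int}, applied to the derivatives of $u$, the functions $\nabla U$, $\nabla^2U$ and $\partial_tU=2tLU$ are bounded on $\mathcal K$ by $C\|S_au\|_p$.

Any point of $\Gamma_x^{a'}\cap\{t\ge b\}$ is joined to $(x,b/2)$ by a segment in $\mathcal K$. So $T^\sharp_{a'}u\le T^\flat u+C\|S_au\|_p$. We conclude by \eqref{split} and Proposition \ref{prop:up}.
\end{proof}

In the other direction, the parameter need not be increased at all.

\begin{proposition}\label{prop:same}
If $0<p\le1$ and $a>0$, then $\|u\|_{\hquad a}\lesssim\|u\|_{\hmax a}$.
\end{proposition}
\begin{proof}
Let $F:=T_a^*u$. By \eqref{split}, it suffices to show that $\|S_a^\sharp u\|_p\lesssim\|F\|_p$. For dyadic $\tau\lesssim1$, let
$$\Omega^\tau:=\{(y,t)\;;\;b\le t<a,\ \tau/2<\delta(y,t)\le\tau\},\qquad I_\tau(x)^2:=\int_{\Gamma_x^a\cap\Omega^\tau}|\nabla U|^2\,dy\,dt .$$

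\noindent{\em Estimating $I_\tau$:}
We first check that
\begin{equation}\label{vol}
|\Gamma_x^a\cap\Omega^\tau|\lesssim\tau^{(n+3)/2}.
\end{equation}
We may assume $\tau\le1/2$. On $\Gamma_x^a$, $\delta$ is the sum of the positive numbers $a/t-|x|$ and $|x|+t-|y|$, so on $\Gamma_x^a\cap\Omega^\tau$ both are at most $\tau$. The first bound forces $|x|\ge1/2$ and confines $t$ to an interval of length $O(\tau)$. Squaring $|y|\ge|x|+t-\tau$ gives $(y-x)\cdot x/|x|\ge t-(1+2a)\tau$. So $y$ lies in a cap of $B(x,t)$ of volume $O(\tau^{(n+1)/2})$, and \eqref{vol} follows.

Next, recall an elementary fact. If two balls have radii $\sim1$, and the sum of their radii exceeds the distance between their centres by an amount $\sim\tau$, then their intersection has volume $\sim\tau^{(n+1)/2}$ and diameter $\lesssim\tau^{1/2}$.

Let $(y,t)\in\Gamma_x^a\cap\Omega^\tau$. Lemma \ref{lem:int}, with radius a small multiple of $\tau$, gives a point $(y',t')$ within distance $O(\tau)$ of $(y,t)$ such that
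$$b/2\le t'\le t,\qquad\delta(y',t')\sim\tau,\qquad|\nabla U(y,t)|\lesssim\tau^{-1}|U(y',t')|.$$
We have $|U(y',t')|\le F$ on $X(y',t')$, a set of volume $\sim\tau^{(n+1)/2}$. This set and the point $x$ both lie in $B(y,t+C\tau)\cap B(0,a/t+C\tau)$. Hence $X(y',t')$ is contained in
$$P(x):=\{x'\;;\;|x'-x|\le C'\tau^{1/2},\ \big||x'|-|x|\big|\le C'\tau\}.$$
Therefore
$$\sup_{\Gamma_x^a\cap\Omega^\tau}|\nabla U|^p\lesssim\tau^{-p-(n+1)/2}\int_{P(x)\cap B^*}F^p\,dx' .$$
The relation $x'\in P(x)$ is symmetric, and $|P(x)|\lesssim\tau^{(n+1)/2}$. Fubini's theorem and \eqref{vol} thus give
$$\|I_\tau\|_p\lesssim\tau^{(n-1)/4}\|F\|_p .$$
If $n\ge2$, we sum the $p$-th powers over dyadic $\tau$ and are done.

\medskip\noindent{\em The case $n=1$:}
The last estimate handles the region $\delta\ge b/4$. By symmetry, it remains to estimate
$$I(x)^2:=\int_{\Gamma_x^a\cap\Omega^+}|\partial_yU|^2dy\,dt,\qquad\Omega^+:=\{(y,t)\;;\;b\le t<a,\ 0<t+a/t-y<b/4\}.$$
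We adapt the distribution function argument of \cite{fs}. Let $\lambda>0$ and $E:=\{F\le\lambda\}$. This set is closed, since $F$ is lower semicontinuous. Define the nonincreasing function
$$\xi(t):=\max\big(\{0\}\cup(E\cap[0,a/t])\big).$$
Fix a smooth $\zeta\ge0$ on $\R\times(0,a]$, equal to $1$ on $\Omega^+$, and vanishing unless $t>b/2$ and $y-t>a/t-b/2$. For $\xi\in[0,2a/b]$, put $w_\xi(y,t):=\zeta(y,t)(\xi+t-y)_+$. For $(y,t)\in\Omega^+$ we have $E\cap X(y,t)\subset(y-t,\xi(t)]$, so
\begin{equation}\label{fub}
\int_EI^2\,dx\le\int_{b/2}^a\int_\R w_{\xi(t)}|\partial_yU|^2\,dy\,dt .
\end{equation}

Let $g(t,\xi):=\int w_\xi|U|^2dy$. For fixed $t$ and $\xi$, the distribution $(\partial_t+2tL^\dagger)w_\xi$ is a measure in $y$ of bounded total variation. It is supported in
$$Y(t,\xi):=\{y\;;\;a/t-b/2\le y-t\le\xi\}.$$
Integrating the identity $2t|\partial_yU|^2=(2tL-\partial_t)|U|^2$ against $w_\xi$ therefore gives
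\begin{equation}\label{energy}
2t\int_\R w_\xi|\partial_yU|^2dy\le-(\partial_tg)(t,\xi)+C\sup_{y\in Y(t,\xi)}|U(y,t)|^2 .
\end{equation}
We take $\xi=\xi(t)$ and integrate over $b/2<t<a$.

The function $g$ is $C^1$, nonnegative and nondecreasing in $\xi$, and vanishes at $t=b/2$. Since $\xi(t)$ is nonincreasing, every partition $(t_i)$ of $[b/2,a]$ satisfies
$$\sum_i\big(g(t_{i+1},\xi(t_i))-g(t_i,\xi(t_i))\big)\ge g(a,\xi(a))\ge0 .$$
Refining the partition gives $\int_{b/2}^a(\partial_tg)(t,\xi(t))\,dt\ge0$.

If $y\in Y(t,\xi(t))$, then $\xi(t)>0$, so $\xi(t)\in E$. Moreover $\xi(t)\le a/t<y\le\xi(t)+t$. Thus $(y,t)$ lies in the closures of both $\Gamma^a_{\xi(t)}$ and $\Gamma^a_{a/t}$, and $|U(y,t)|\le\min(\lambda,F(a/t))$.

Now \eqref{fub} and \eqref{energy} yield $\int_EI^2dx\lesssim\int_{B^*}\min(\lambda,F)^2dx$. By Chebyshev's inequality,
$$|\{I>\lambda\}|\le|B^*\setminus E|+\lambda^{-2}\int_EI^2dx\lesssim\lambda^{-2}\int_{B^*}\min(\lambda,F)^2\,dx .$$
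Integrating against $\lambda^{p-1}d\lambda$ gives $\|I\|_p\lesssim\|F\|_p$, because $p<2$.
\end{proof}

We turn to the counterexamples. Fix a unit vector $\mathbf e$ and, for $R\geq 1$, let
$$u_R(z):=\gamma\big(B(R\mathbf e,1/R)\big)^{-1/p}\varphi\big(R(z-R\mathbf e)\big).$$

\begin{proposition}\label{prop:ex}
Let $p,a>0$, and let $N_R$ denote either $\|u_R\|_{\hmax a}$ or $\|u_R\|_{\hquad a}$. There is a $C>0$ such that, for all large $R$,
\begin{equation}\label{size}
\exp\Big(\Big(\frac1p-\frac1{p_a}\Big)R^2+\frac RC\Big)\le N_R\le C+\exp\Big(\Big(\frac1p-\frac1{p_a}\Big)R^2+CR\Big).
\end{equation}
Moreover $\|u_R\|_{\hquad a}\lesssim1+R^{-1/2}\|u_R\|_{\hmax a}$.
\end{proposition}
\begin{proof}
By \eqref{lam}, $\|u_R\|_{\hg}\lesssim1$. By \eqref{split}, we only have to consider $T_a^\sharp u_R$ and $S_a^\sharp u_R$. These involve the bounded region $b\le t\le a$, $|y|\le a+a/b$. There, for $z$ in the support of $u_R$,
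$$|e^{-t^2}y-z|^2=R^2-2Re^{-t^2}y\cdot\mathbf e+O(1),\qquad z-e^{-t^2}y=R\mathbf e+O(1).$$
Since $u_R\ge0$ and $\int u_R\,dz\sim R^{n/p-n}e^{R^2/p}$, formula \eqref{mehler} gives, for large $R$,
$$U\sim R^{n/p-n}e^{R^2/p-\Xi},\qquad|\nabla U|\sim RU,\qquad\Xi(y,t):=\frac{R^2-2Re^{-t^2}y\cdot\mathbf e}{\sigma(t)^2}.$$
The inequality $\Xi\ge R^2/p_a-O(R)$ proves the upper bound in \eqref{size}.

For the lower bound, let $|x|<1$ and $x\cdot\mathbf e>1/2$. The set where $|y-x|<b/4$ and $a-R^{-2}<t<a$ lies in $\Gamma_x^a\cap\{t\ge b\}$ and has volume $\sim R^{-2}$. On it, $\Xi\le R^2/p_a-\kappa R$ for some $\kappa>0$. The factor $e^{\kappa R}$ absorbs all powers of $R$, and the lower bound follows.

Finally, let $|x|<a/b$ and $t_x:=am(x)$. Since $-\partial_t\Xi\gtrsim R^2$, we have on $\Gamma_x^a\cap\{t\ge b\}$
$$\Xi(y,t)-\Xi(x+t_x\mathbf e,t_x)\gtrsim R^2(t_x-t)+R\big(t_x-(y-x)\cdot\mathbf e\big),$$
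and both terms on the right are nonnegative. Integrating in $t$ and $y$,
$$S_a^\sharp u_R(x)^2\lesssim R^2\cdot R^{-2}\cdot R^{-1}\,U(x+t_x\mathbf e,t_x)^2\le R^{-1}T_a^\sharp u_R(x)^2 .$$
With \eqref{split}, this proves the last assertion.
\end{proof}

\section{Atoms}\label{s:at}
In this section $0<p\le1$ and $\nu:=\lfloor n(1/p-1)\rfloor$. A \emph{$p$-atom} is a function $g$ supported in a ball $B=B(c,r)$ with $r\le m(c)$, such that $|g|\le\gamma(B)^{-1/p}$ and, if $r<m(c)$, $\int gP\,d\gamma=0$ for all polynomials $P$ of degree at most $\nu$.

\begin{theorem}\label{thm:at}
A distribution $u$ belongs to $\hg$ if and only if $u=\sum\theta_kg_k$ with $p$-atoms $g_k$ and $(\theta_k)\in\ell^p$. The infimum of $\|(\theta_k)\|_{\ell^p}$ over all such representations is equivalent to $\|u\|_{\hg}$.
\end{theorem}
\begin{proof}
Given $0<\varepsilon\le 1$ and $\nu'\ge\nu$, a Euclidean $\nu'$-atom is a function supported in a ball of radius $r\le\varepsilon$ and bounded by $r^{-n/p}$, whose Lebesgue moments of order at most $\nu'$ vanish if $r<\varepsilon$. The statement of the theorem holds for $h^p(\R^n)$ with these atoms; see \cite{g}, and \cite[Chapter III]{s} for the additional moments. Let $\omega_j(x):=e^{|c_j|^2-|x|^2}$. The functions $\omega_j^{\pm1}(c_j+r_j\,\cdot)$ have uniformly bounded derivatives on $B(0,2)$.

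A $p$-atom $g$ meets boundedly many $B_j$. For each of them, the Euclidean result shows that $(\omega_jg)(c_j+r_j\,\cdot)$ has $h^p$ quasi-norm $\lesssim\gamma(B_j)^{-1/p}$. Multiplying by $(\eta_j/\omega_j)(c_j+r_j\,\cdot)$ gives $\|g\|_{\hg}\lesssim1$. Since $\|\cdot\|^p_{\hg}$ is subadditive, one implication follows.

Conversely, let $u\in\hg$. Choose $\varepsilon$ with $\varepsilon r_j\le m$ on $3B_j$ for all $j$, and an integer $k\ge n/p$. The distribution $f_j:=(\omega_j\eta_ju)(c_j+r_j\,\cdot)$ satisfies $\|f_j\|_{h^p}\lesssim\lambda_j(u)$. Decompose it into Euclidean $(\nu+k)$-atoms, and multiply the decomposition by a fixed $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Only atoms centred in $B(0,3)$ survive.

Let $f$ be one of these, of radius $r<\varepsilon$, and let $P$ be the Taylor polynomial of degree $k$ of $\chi$ at its centre. Then $Pf$ is a bounded multiple of a Euclidean $\nu$-atom. Also $|(\chi-P)f|\lesssim1$, so $(\chi-P)f$ is a bounded multiple of an atom of radius $\varepsilon$. The same is true of $\chi f$ if $r=\varepsilon$. Thus $f_j$ is a combination of Euclidean $\nu$-atoms centred in $B(0,3)$, with coefficients of $\ell^p$ quasi-norm $\lesssim\lambda_j(u)$.

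Undo the scaling, divide by $\omega_j$, and enlarge each ball of radius $\varepsilon r_j$ and centre $c$ to radius $m(c)$. Each atom becomes $O(\gamma(B_j)^{1/p})$ times a $p$-atom. Summing over $j$ gives the decomposition of $u=\sum\eta_ju$.
\end{proof}

\begin{remark}
The $1$-atoms are the $L^\infty$-normalised atoms of the Goldberg type space of Carbonaro, Mauceri and Meda \cite{cmm}. In particular $H^1_{\rm at}(\gamma)\subset h^1(\gamma)$, because $H^1_{\rm at}(\gamma)$ is generated by $L^\infty$-normalised atoms \cite{mms2}. By \cite{mms}, the Riesz transforms $\partial_{x_l}(-L)^{-1/2}$ are unbounded from $H^1_{\rm at}(\gamma)$ to $L^1(\gamma)$ when $n\ge2$. They are therefore also unbounded from $h^1(\gamma)$ to $L^1(\gamma)$, contrary to \cite[Theorem 6.1]{p}. In the last proof of the arXiv version of \cite{p}, integrating by parts against a half-integer power of $s$ leaves a multiple of $\int s^{-1/2}\partial_{x_l}e^{sL}u\,ds$, which is not estimated there. This has no bearing on \cite[Theorem 1.1]{p}, which is recovered above.
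\end{remark}

\end{document}
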